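\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rp}{\mathbb R_{>0}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mmin}{m_{\min}}
\newcommand{\mmax}{m_{\max}}

\begin{document}
\title{\sl Finiteness of non-inscribed Dziobek central configurations of many
bodies for all comparable masses:\\ On Smale's sixth problem in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
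\maketitle

\begin{abstract}
A Dziobek configuration is a Newtonian central configuration of $n$ bodies
spanning an affine space of dimension $n-2$. We prove that, for every $R\ge1$
and all sufficiently large $n$, every choice of positive masses with ratios at
most $R$ has finitely many Dziobek configurations that are not inscribed in a
sphere. No genericity is assumed, and $R$ may grow like $\sqrt n/\log^3n$. For
every $n$, an infinite family of such configurations forces an explicit relation
involving all the masses. Also for every $n$, the masses with infinitely many
Dziobek configurations, inscribed or not, form a set of codimension at least
two. On a hypothetical curve of solutions, a Lagrange multiplier vanishes
wherever a coordinate is unbounded, and so has a pole elsewhere. At that pole
the coordinates are real and define two even measures. The potential is then
controlled by a translation-invariant quadratic form, whose sign we determine by
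Fourier analysis. The proofs use no computer.

\medskip\noindent
{\bf Keywords:} Central configurations, Dziobek configurations, Smale's sixth
problem, algebraic curves, positive definite kernels

\smallskip\noindent
{\bf 2020 Mathematics Subject Classification:} 70F10, 70F15, 14H05, 42A82
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Can fixed positive masses have infinitely many central configurations? We study
this question in affine dimension $n-2$, for an arbitrary number $n\ge4$ of
bodies. Our argument follows a single meromorphic function on a curve of
solutions and needs no classification of the possible degenerations.

Let $m_1,\dots,m_n>0$, and write $M$, $\mmin$ and $\mmax$ for their sum, minimum
and maximum. Distinct points $q_1,\dots,q_n$ of a Euclidean space, with centre of
mass $c$ and mutual distances $r_{kl}$, form a \emph{central configuration} if
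\begin{equation}\label{eq:cc}
 \lambda(q_k-c)=\sum_{l\ne k}m_l\frac{q_k-q_l}{r_{kl}^3},\qquad k=1,\dots,n,
\end{equation}
for some $\lambda$, which is necessarily positive. It is a \emph{Dziobek
configuration} if its affine span has dimension $n-2$. We call it
\emph{inscribed} if all the bodies lie on one sphere. For instance, a
configuration with one body in the convex hull of the others is not inscribed.
Configurations are always counted up to similarity.

\subsection*{Background and development of the problem}
The finiteness question goes back to Chazy and Wintner~\cite{Wintner}, and its
planar version is Smale's sixth problem~\cite{Smale}. Moulton~\cite{Moulton}
answered it for collinear configurations of any number of bodies. Hampton and
Moeckel~\cite{HM} answered it for four bodies, where the non-collinear planar
solutions are the Dziobek configurations. Roberts~\cite{Roberts} showed that
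finiteness can fail if one mass is negative.

For five bodies in the plane, Albouy and Kaloshin~\cite{AK} obtained finiteness
outside an algebraic set of masses of codimension two. That set was recently
removed by Chen and Tong~\cite{CT}, by Tomar~\cite{Tomar} and by Liu and
Liu~\cite{LLplanar}. Chang and Chen~\cite{CC1,CC2} and Chen and Tong~\cite{CT6}
treat six bodies with generic masses. These works rest on a list of limiting
diagrams, which has $16$ entries for five bodies and starts from $117$ for six.

In dimension $n-2$, the equations of Dziobek~\cite{Dziobek} allow one to work
with every $n$. Moeckel~\cite{Moe01} used them to prove finiteness for masses
outside a proper algebraic subset; see Dias~\cite{Dias} for other homogeneous
potentials. For five bodies in space, Hampton and Jensen~\cite{HJ} made the
exceptional conditions explicit, and Liu and Liu~\cite{LL} recently proved
finiteness of the Dziobek configurations for all positive masses. The theorems
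for arbitrary $n$ quoted in this paragraph are generic: they do not say at which
mass vectors finiteness holds.

\subsection*{Main results}
Our first theorem applies to every mass vector in an explicit region.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, whenever
\begin{equation}\label{eq:hyp}
 \mmin\,M\ \ge\ C\,\mmax^2\,\log^6(M/\mmin),
\end{equation}
there are finitely many non-inscribed Dziobek configurations. In particular,
this holds for all positive masses with $\mmax/\mmin\le R$ as soon as
$n\ge CR^2\log^6(nR)$.
\end{theorem}

The next theorem has no restriction on $n$ or on the ratios. For a set $B$ of
bodies, let $M_B$ be its total mass.

\begin{definition}\label{def:res}
A mass vector is \emph{resonant} if $\{1,\dots,n\}$ has a partition into blocks
$B_1,\dots,B_s$, each with at least two elements, such that
\begin{equation}\label{eq:res}
 \pm d_1\pm\dots\pm d_s=0
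\end{equation}
for some choice of signs. Here each $d_r$ is either $M_{B_r}$, or
$2\sqrt{M_IM_{B_r\setminus I}}$ for a nonempty proper subset $I$ of $B_r$.
\end{definition}

\begin{theorem}\label{thm:explicit}
Let $n\ge4$. If $m\in\Rp^n$ is not resonant, there are finitely many
non-inscribed Dziobek configurations. Consequently, for arbitrary positive
$m_1,\dots,m_{n-1}$, their number is finite for all but finitely many values of
$m_n$.
\end{theorem}

The last theorem includes the inscribed configurations. It is the analogue, in
dimension $n-2$ and for every $n$, of the theorem of Albouy and Kaloshin.

\begin{theorem}\label{thm:codim}
For every $n\ge4$, the masses $m\in\Rp^n$ having infinitely many Dziobek
configurations lie in a semialgebraic set of codimension at least two.
\end{theorem}

These results fall short of the full finiteness conjecture. They say nothing
about planar configurations of six or more bodies. In dimension $n-2$, they
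leave open the resonant masses that violate \eqref{eq:hyp}, and they control
inscribed configurations only through Theorem~\ref{thm:codim}. Condition
\eqref{eq:hyp} requires $n$ to be large, and we make no attempt to optimize $C$.

\subsection*{Technical difficulties and contributions}
Replacing an infinite set of configurations by a complex curve with constant
potential is the method of~\cite{AK}. Playing a zero of one function against
its poles is the closing step of~\cite{CT}. Our closest predecessor
is~\cite{LL}. From that paper we take the coordinates $\xi_k$, the inequality
$U>W$ of Lemma~\ref{lem:potential}, and the plan of showing that the multiplier
$\mu$ has zeros but no poles. There the plan is carried out for five bodies,
graph by graph. Three ingredients make it work for any number of bodies.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textbf{One identity for all degenerations.}
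A signed sum of the equations over two groups of bodies cancels all the singular
terms between them. This shows that $\mu$ vanishes wherever a coordinate has a
pole. It also shows that every coordinate is real at a pole of $\mu$, although
the pole itself need not be a real point of the curve.

\item \textbf{A positive definite kernel.}
At a pole of $\mu$, each inverse distance is a cube root of a real number, with
an unknown choice of root. The largest possible real part is a boundary value of
one holomorphic function. As a result, the kernels for pairs of equal and of
opposite sign have Fourier transforms in the ratio $\cosh\pi\tau$. This gives an
upper bound for $U$ that contradicts $U>W$ under \eqref{eq:hyp}.

\item \textbf{A rank bound modulo three.}
A matrix with zero diagonal whose other entries are cube roots of unity has
corank at most one. This produces a second mass relation, which omits at least
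one body and is therefore independent of \eqref{eq:res}.
\end{enumerate}

\subsection*{Organization}
Section~\ref{sec:frame} sets up the equations, and Section~\ref{sec:red} passes
to a compact curve. Section~\ref{sec:global} states the local results and
deduces Theorems~\ref{thm:main} and~\ref{thm:explicit}. The local results are
proved in Sections~\ref{sec:inf} and~\ref{sec:pole}. Section~\ref{sec:codim}
proves Theorem~\ref{thm:codim}.

\section{The framework of Dziobek}\label{sec:frame}

We write the equations in $n$ scalar coordinates and record the identities used
later. Lemmas~\ref{lem:dz} and~\ref{lem:potential} are known; see
\cite[\S2.12]{Moe15} and, in this form, \cite[\S2.1]{LL}. We include their
short proofs.

\subsection{Normalized Dziobek configurations}
For fixed $m\in\Rp^n$, let $A_m$ be the set of complex solutions $(\xi,u,\mu)$,
with $u_{kl}=u_{lk}\ne0$, of
\begin{equation}\label{eq:system}
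 u_{kl}^3=1-\xi_k\xi_l\quad(k\ne l),\qquad
 \sum_km_k\xi_k=0,\qquad
 \sum_{l\ne k}m_l\xi_lu_{kl}^{-2}=\mu\quad(k=1,\dots,n).
\end{equation}
A point of $A_m$ is \emph{positive} if $\xi\in\R^n\setminus\{0\}$ and all
$u_{kl}>0$.

\begin{lemma}\label{lem:dz}
Every Dziobek configuration, scaled so that $\lambda=M$, gives a positive point
of $A_m$ with $u_{kl}=1/r_{kl}$. The configuration is inscribed if and only if
$\mu=0$.
\end{lemma}

\begin{proof}
For $\lambda=M$, equation \eqref{eq:cc} reads
$\sum_{l\ne k}m_l(1-r_{kl}^{-3})(q_l-q_k)=0$. Consider the symmetric matrix with
off-diagonal entries $m_km_l(1-r_{kl}^{-3})$ and zero row sums. Each of its rows
is an affine dependence among the $q_l$, and these dependences form a line. The
matrix is nonzero, since a regular simplex has dimension $n-1$. Hence there are
$\xi\in\R^n\setminus\{0\}$ and $\varepsilon=\pm1$ with
\[
 r_{kl}^{-3}=1-\varepsilon\xi_k\xi_l,\qquad
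 \sum_km_k\xi_k=0,\qquad\sum_km_k\xi_kq_k=0 .
\]
The last two relations give
\begin{equation}\label{eq:mu}
 \sum_{l\ne k}m_l\xi_lr_{kl}^2=\sum_lm_l\xi_l|q_l|^2=:\mu
 \qquad\text{for every }k,
\end{equation}
and therefore $\sum_{k<l}m_km_l\xi_k\xi_lr_{kl}^2=0$. If $\varepsilon=-1$, the
inequality $x(1+x)^{-2/3}\le x$ for $x>-1$ bounds this sum above by
$\sum_{k<l}m_km_l\xi_k\xi_l=-\frac12\sum_km_k^2\xi_k^2<0$. So $\varepsilon=1$,
and \eqref{eq:system} holds.

The bodies lie on a sphere exactly when $(|q_l|^2)_l$ is the list of values of
an affine function at the $q_l$. This happens exactly when the affine dependence
annihilates that list, that is, when $\mu=0$ in \eqref{eq:mu}.
\end{proof}

Since the distances determine the configuration, it suffices to count positive
points.

\subsection{The potential}
Put
\[
 U=\sum_{k<l}m_km_lu_{kl},\qquad W=\sum_{k<l}m_km_l,\qquad
 \tau_{kl}=m_km_l(u_{kl}^{-2}-u_{kl}).
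\]
Because $\xi_k\xi_lu_{kl}^{-2}=u_{kl}^{-2}-u_{kl}$, multiplying the $k$-th
equation of \eqref{eq:system} by $m_k\xi_k$ gives
\begin{equation}\label{eq:row}
 \sum_{l\ne k}\tau_{kl}=\mu\,m_k\xi_k .
\end{equation}
We also set
\begin{equation}\label{eq:phi}
 \phi_k=\sum_{l\ne k}m_lu_{kl}+\tfrac13\mu\xi_k .
\end{equation}

\begin{lemma}\label{lem:potential}
On $A_m$ we have $U=\sum_{k<l}m_km_lu_{kl}^{-2}$, and $U>W$ at every positive
point. On any smooth family of solutions, with possibly varying masses,
\begin{equation}\label{eq:dU}
 dU=\sum_k\phi_k\,dm_k .
\end{equation}
In particular, $U$ is constant on every irreducible curve in $A_m$.
\end{lemma}

\begin{proof}
The first identity is the sum of \eqref{eq:row} over $k$. It gives
\[
 3(U-W)=\sum_{k<l}m_km_l\,(2u_{kl}+u_{kl}^{-2}-3).
\]
At a positive point each term is nonnegative and vanishes only if $u_{kl}=1$. If
all $u_{kl}=1$, then at most one $\xi_k$ is nonzero, and $\sum_km_k\xi_k=0$
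forces $\xi=0$. Thus $U>W$.

From $3u_{kl}^2\,du_{kl}=-d(\xi_k\xi_l)$ and \eqref{eq:system} we obtain
\[
 dU=\sum_k\Bigl(\sum_{l\ne k}m_lu_{kl}\Bigr)dm_k-\frac\mu3\sum_km_k\,d\xi_k .
\]
Since $\sum_km_k\,d\xi_k=-\sum_k\xi_k\,dm_k$, this is \eqref{eq:dU}.
\end{proof}

\subsection{The cluster identity}
The following consequence of \eqref{eq:row} will replace a case analysis.

\begin{lemma}\label{lem:cluster}
For disjoint sets $I$ and $J$ of bodies,
\begin{equation}\label{eq:cluster}
 \mu\Bigl(\sum_{k\in I}m_k\xi_k-\sum_{k\in J}m_k\xi_k\Bigr)
 =\sum_{k\in I}\ \sum_{l\notin J\cup\{k\}}\tau_{kl}
 -\sum_{k\in J}\ \sum_{l\notin I\cup\{k\}}\tau_{kl}.
\end{equation}
\end{lemma}

\begin{proof}
Add \eqref{eq:row} over $I$ and subtract it over $J$. A pair with one body in
$I$ and one in $J$ appears once with each sign.
\end{proof}

\section{Reduction to a compact curve}\label{sec:red}

We now pass from an infinite set of configurations to a curve on which $\mu$ is
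a nonzero meromorphic function.

\begin{definition}\label{def:adm}
An irreducible algebraic curve $\Gamma\subset A_m$ is \emph{admissible} if it
contains a positive point and $\mu$ does not vanish identically on it. We write
$\overline\Gamma$ for its smooth projective model.
\end{definition}

The functions $\xi_k$, $u_{kl}$ and $\mu$ are meromorphic on the compact Riemann
surface $\overline\Gamma$. By Lemma~\ref{lem:potential}, $U$ is a real constant
there, and $U>W$. We write $\ord_P$ for the order at $P\in\overline\Gamma$, with
$\ord_P0=+\infty$.

\begin{proposition}[Reduction]\label{prop:red}
If $m$ has infinitely many non-inscribed Dziobek configurations, then $A_m$
contains an admissible curve. On every admissible curve, some $\xi_k$ has a
pole.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dz}, the positive points with $\mu\ne0$ form an infinite
semialgebraic set. Such a set contains a nonconstant Nash arc
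\cite[Prop.~8.1.13]{BCR}. The complex Zariski closure of this arc in $A_m$ is an
irreducible curve, and it is admissible.

A value of $\xi$ determines $u$ and $\mu$ up to finitely many choices. Hence
some $\xi_k$ is nonconstant on any curve in $A_m$, and it has a pole on the
projective model.
\end{proof}

\section{Boundary alternatives and the global argument}\label{sec:global}

The next theorem describes the poles of the coordinates and the poles of the
multiplier. Throughout, we put
\[
 L=\log(M/\mmin)\ge\log4>1 .
\]

\begin{theorem}\label{thm:local}
There is an absolute constant $h_0>0$ with the following property. Let
$\Gamma\subset A_m$ be admissible and let $P\in\overline\Gamma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha=-\min_k\ord_P\xi_k$ is positive, then $\ord_P\mu\ge\alpha/3$.
\item If $\mu$ has a pole at $P$, then every $a_k=\xi_k(P)$ is finite, real and
nonzero, and $m$ is resonant.
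\item In the situation of \textup{(b)}, the number $D=\frac12\sum_km_k|a_k|$
satisfies
\[
 D^2\ge\tfrac12\mmin M,\qquad U-W\le\mmax D-h_0\frac{D^2}{L^3}.
\]
\end{enumerate}
\end{theorem}

Part (a) is proved in Section~\ref{sec:inf}, and parts (b) and (c) in
Section~\ref{sec:pole}. We first draw the global consequences.

\begin{lemma}\label{lem:haspole}
On every admissible curve, $\mu$ has a pole.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:red} and Theorem~\ref{thm:local}(a), $\mu$ has a zero
on $\overline\Gamma$. As $\mu\not\equiv0$, it is nonconstant, and so it has a
pole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=2/h_0^2$, and suppose that there are infinitely many non-inscribed
Dziobek configurations. Proposition~\ref{prop:red} and Lemma~\ref{lem:haspole}
give an admissible curve with a pole of $\mu$. Since $U>W$,
Theorem~\ref{thm:local}(c) gives $D<\mmax L^3/h_0$, and hence
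\[
 \mmin M\le2D^2<C\,\mmax^2L^6 .
\]
This contradicts \eqref{eq:hyp}. For the last assertion, note that
$\mmax\le R\,\mmin$ implies $\mmin M/\mmax^2\ge n/R^2$ and $L\le\log(nR)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The first assertion follows from Proposition~\ref{prop:red},
Lemma~\ref{lem:haspole} and Theorem~\ref{thm:local}(b). There are finitely many
relations \eqref{eq:res}. In each of them $m_n$ occurs in exactly one term,
which is strictly increasing in $m_n$. So, once $m_1,\dots,m_{n-1}$ are fixed,
each relation holds for at most one value of $m_n$.
\end{proof}

\section{Poles of the coordinates}\label{sec:inf}

Let $\Gamma$ be admissible, and let $P\in\overline\Gamma$ satisfy
$\alpha=-\min_k\ord_P\xi_k>0$. We call a body \emph{dominant} if
$\ord_P\xi_k=-\alpha$, and we write $A$ for the set of dominant bodies. The
first equation of \eqref{eq:system} shows that
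\begin{equation}\label{eq:uorder}
 \ord_Pu_{kl}\ge-2\alpha/3,\quad\text{with equality exactly when }k,l\in A .
\end{equation}

\subsection{The multiplier vanishes}
\begin{proof}[Proof of Theorem~\ref{thm:local}\textup{(a)}]
Fix $i\in A$ and put
\begin{equation}\label{eq:IJ}
 I=\{k:(\xi_k/\xi_i)(P)=1\},\qquad J=\{k:(\xi_k\xi_i)(P)=1\}.
\end{equation}
These sets are disjoint, $i\in I$, and $J$ may be empty. For $k\in I$, the
function $u_{kl}$ vanishes at $P$ exactly when $l\in J$. For $k\in J$, it
vanishes at $P$ exactly when $l\in I$.

Therefore every $u_{kl}^{-2}$ on the right side of \eqref{eq:cluster} is finite
at $P$. By \eqref{eq:uorder}, that side has order at least $-2\alpha/3$. On the
left side, the factor multiplying $\mu$ is asymptotic to $M_I\xi_i$. Since
$M_I>0$, it has order exactly $-\alpha$. Thus $\ord_P\mu\ge\alpha/3$.
\end{proof}

\subsection{A relation among the dominant masses}
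The following lemma is needed only for Theorem~\ref{thm:codim}.

\begin{lemma}\label{lem:eis}
There is a finite set $\mathcal R_n$ of nonzero functions of the form
$\rho(m)=\sum_k\gamma_km_k^{-2}$, with $\gamma_k\in\C$ and at least one
$\gamma_k=0$, such that the following holds at every point $P$ as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some body $j$ satisfies $\ord_P\phi_j>-2\alpha/3$.
\item If $\ord_P\phi_k>-2\alpha/3$ for every $k$, then $\rho(m)=0$ for some
$\rho\in\mathcal R_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If all the bodies were dominant, every $u_{kl}^{-2}$ would vanish at $P$.
Lemma~\ref{lem:potential} would then give $U=0$, whereas $U>W$. So there is a
body $j\notin A$. By \eqref{eq:uorder} and Theorem~\ref{thm:local}(a), every
term of $\phi_j$ in \eqref{eq:phi} has order greater than $-2\alpha/3$.

(ii) Let $t$ be a cube root of a local parameter at $P$. For $k,l\in A$ we can
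write
\[
 \xi_k\sim y_k^3\,t^{-3\alpha},\qquad
 u_{kl}\sim-\zeta_{kl}\,y_ky_l\,t^{-2\alpha},\qquad
 \mu=\hat\mu\,t^{\alpha}+o(t^\alpha),
\]
where $y_k\ne0$, $\zeta_{kl}=\zeta_{lk}$, $\zeta_{kl}^3=1$ and $\hat\mu\in\C$.
Put $f_k=\sum_{l\in A\setminus\{k\}}m_l\zeta_{kl}y_ky_l$. The hypothesis on
$\phi_k$ says that
\[
 f_k=\tfrac13\hat\mu\,y_k^3\qquad(k\in A).
\]
Now take the coefficient of $t^{-2\alpha}$ in \eqref{eq:cluster}, with the sets
\eqref{eq:IJ}. Only pairs of dominant bodies contribute on the right, and
$y_k^3=y_i^3$ for $k\in I$. We find
\[
 \hat\mu\,M_Iy_i^3=\sum_{k\in I}m_kf_k=\tfrac13\hat\mu\,M_Iy_i^3 .
\]
Hence $\hat\mu=0$, and all the $f_k$ vanish. Equivalently, the nonzero vector
$(m_ky_k)_{k\in A}$ lies in the kernel of the matrix $Z$ with zero diagonal and
off-diagonal entries $\zeta_{kl}$.

Let $\omega=e^{2\pi i/3}$. The entries of $Z$ lie in $\mathbb Z[\omega]$, and
$\mathbb Z[\omega]/(1-\omega)=\mathbb F_3$. Modulo $1-\omega$, the matrix $Z$ is
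the all-ones matrix minus the identity, which has corank at most one. So $Z$ has
corank at most one over $\C$.

There are finitely many pairs $(A,Z)$ with $A\ne\{1,\dots,n\}$ and $Z$ singular.
For each of them, fix a generator $c$ of $\ker Z$ and put
$\sum_{k\in A}c_k^3m_k^{-2}$ in $\mathcal R_n$. In our situation $m_ky_k$ is
proportional to $c_k$. The leading coefficient of $\sum_km_k\xi_k=0$ is
$\sum_{k\in A}m_ky_k^3=0$, and this is the required relation.
\end{proof}

\section{Poles of the multiplier}\label{sec:pole}

Let $\Gamma$ be admissible, and suppose that $\mu$ has a pole at
$P\in\overline\Gamma$. We first show that the limiting coordinates are real. We
then bound the potential by a quadratic form and determine the sign of that
form.

\subsection{The limiting coordinates and the mass relation}
\begin{proof}[Proof of Theorem~\ref{thm:local}\textup{(b)}]
By part (a), all $a_k=\xi_k(P)$ are finite. In the $k$-th equation of
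\eqref{eq:system}, some term on the left must have a pole. So for each $k$ there
is $l\ne k$ with $a_ka_l=1$. In particular, $a_k\ne0$.

For a value $a$ taken by the $a_k$, let $I_a=\{k:a_k=a\}$. If $a=\pm1$, then
$I_a$ has at least two elements. If $a\ne\pm1$, then $I_{1/a}$ is nonempty and
disjoint from $I_a$, and we apply \eqref{eq:cluster} with $I=I_a$ and
$J=I_{1/a}$. No $u_{kl}$ on the right side vanishes at $P$, so that side is
finite. Since $\mu$ has a pole, the factor multiplying it vanishes at $P$:
\begin{equation}\label{eq:even}
 M_{I_a}\,a=M_{I_{1/a}}\,a^{-1}.
\end{equation}
Thus $a^2=M_{I_{1/a}}/M_{I_a}>0$, and $a$ is real.

The sets $B=I_a\cup I_{1/a}$ partition the bodies into blocks with at least two
elements. On each block the $a_k$ have one sign, and
\begin{equation}\label{eq:block}
 \sum_{k\in B}m_k|a_k|=
 \begin{cases}
  M_B,&a=\pm1,\\[2pt]
  2\sqrt{M_{I_a}M_{I_{1/a}}},&a\ne\pm1.
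 \end{cases}
\end{equation}
The equation $\sum_km_ka_k=0$ is therefore a relation \eqref{eq:res}.
\end{proof}

\subsection{Two kernels}
For real $x$, the largest real part of a cube root of $1-x$ is
\[
 \psi(x)=\begin{cases}(1-x)^{1/3},&x\le1,\\[2pt]
 \frac12(x-1)^{1/3},&x>1.\end{cases}
\]
For $x>0$ and $y\in\R$, define
\begin{align*}
 g(x)&=\frac{\psi(x)-1}{x},&
 G(y)&=-\tfrac12\bigl(g(e^y)+g(e^{-y})\bigr)-\tfrac16,\\
 h(x)&=\frac{(1+x)^{1/3}-1}{x},&
 H(y)&=\tfrac12\bigl(h(e^y)+h(e^{-y})\bigr)-\tfrac16 .
\end{align*}
We use the Fourier transform $\widehat f(\tau)=\int_\R f(y)e^{-i\tau y}\,dy$.

\begin{lemma}\label{lem:kernel}
The functions $G$ and $H$ are even, continuous and exponentially decaying. For
every $\tau\in\R$,
\[
 \widehat H(\tau)>0,\qquad\widehat G(\tau)=\cosh(\pi\tau)\,\widehat H(\tau).
\]
\end{lemma}

\begin{proof}
With the principal cube root, $h$ is holomorphic on
$\C\setminus(-\infty,-1]$. It satisfies $h(x)=\frac13+O(x)$ at $0$ and
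$h(x)=O(|x|^{-2/3})$ at infinity. Hence $H$ extends holomorphically to the strip
$|\Im y|<\pi$ and continuously to its closure, where
$H(y)=O(e^{-2|\Re y|/3})$.

For $x>0$, the boundary values of $h$ are
\[
 h(-x\pm i0)=-g(x)\mp i\,\frac{\sqrt3}{2}\,\frac{\max(x-1,0)^{1/3}}{x}.
\]
It follows that, for real $y$,
\[
 H(y\pm i\pi)=G(y)\pm iK(y),\qquad
 K(y)=-\frac{\sqrt3}{4}\operatorname{sgn}(y)\,w(|y|),\qquad
 w(y)=(e^y-1)^{1/3}e^{-y}.
\]
This proves the first assertion. Shifting the contour of integration gives
$\widehat G\pm i\widehat K=e^{\mp\pi\tau}\widehat H$. The sum and the difference
of these two identities give
\begin{equation}\label{eq:sine}
 \widehat G(\tau)=\cosh(\pi\tau)\,\widehat H(\tau),\qquad
 \sinh(\pi\tau)\,\widehat H(\tau)
 =\frac{\sqrt3}{2}\int_0^\infty w(y)\sin(\tau y)\,dy .
\end{equation}

Letting $\tau\to0$ shows that
$\widehat H(0)=\frac{\sqrt3}{2\pi}\int_0^\infty y\,w(y)\,dy>0$. As $\widehat H$
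is even, it remains to consider $\tau>0$. The substitution $s=e^{-y}$ identifies
the last integral in \eqref{eq:sine} with the imaginary part of
\[
 \int_0^1s^{-1/3-i\tau}(1-s)^{1/3}\,ds
 =\frac{\Gamma(\frac43)\,\Gamma(\frac23-i\tau)}{\Gamma(2-i\tau)} .
\]
This number is nonzero. By Euler's product for the Gamma function, it has the
argument
\[
 \vartheta=\sum_{k\ge0}\Bigl(\arctan\frac{\tau}{k+\frac23}
 -\arctan\frac{\tau}{k+2}\Bigr).
\]
Every term is positive. Replacing $k+2$ by $k+\frac83$ increases every term and
makes the sum telescope, so that
\[
 0<\vartheta<\arctan\frac{3\tau}{2}+\arctan\frac{3\tau}{5}<\pi .
\]
The imaginary part is therefore positive, and so is $\widehat H(\tau)$.
\end{proof}

A continuous integrable function with nonnegative Fourier transform has an
integrable Fourier transform. Thus Fourier inversion applies to $G$ and $H$. We
put
\[
 h_0=\min_{|\tau|\le2}\widehat H(\tau)>0 .
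\]

\subsection{The upper bound for the potential}
\begin{proof}[Proof of Theorem~\ref{thm:local}\textup{(c)}]
We begin with the lower bound for $D$. In both cases of \eqref{eq:block}, the
right side is at least $\sqrt{2\mmin M_B}$. In the first case this follows from
$M_B\ge2\mmin$. In the second, one of the two masses is at least $\mmin$ and the
other is at least $M_B/2$. Summing over the blocks gives
$2D\ge\sqrt{2\mmin M}$, as claimed.

We turn to the potential. The constant $U$ is real, and
$u_{kl}(P)^3=1-a_ka_l$. Hence $U\le\sum_{k<l}m_km_l\psi(a_ka_l)$. Adding and
subtracting the diagonal terms, we obtain
\begin{equation}\label{eq:split}
 2(U-W)\le\Sigma+\sum_km_k^2\bigl(1-\psi(a_k^2)\bigr),\qquad
 \Sigma=\sum_{k,l=1}^nm_km_l\bigl(\psi(a_ka_l)-1\bigr).
\end{equation}
Since $1-\psi(a^2)\le\min(1,a^2)\le|a|$, the diagonal sum satisfies
\begin{equation}\label{eq:diag}
 \sum_km_k^2\bigl(1-\psi(a_k^2)\bigr)\le2\mmax D .
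\end{equation}

To estimate $\Sigma$, consider the two positive measures on $\R$
\[
 \nu_\pm=\sum_{k:\ \pm a_k>0}m_k|a_k|\,\delta_{\log|a_k|}.
\]
Both have total mass $D$, because $\sum_km_ka_k=0$. By \eqref{eq:even}, both are
even and are supported in $[-L/2,L/2]$. The term of $\Sigma$ indexed by $(k,l)$
is $m_k|a_k|\,m_l|a_l|$ times $g(|a_ka_l|)$ if $a_ka_l>0$, and times
$h(|a_ka_l|)$ if $a_ka_l<0$.

For even measures $\nu,\nu'$ and a continuous function $f$,
\[
 \iint f(e^{y+y'})\,d\nu(y)\,d\nu'(y')
 =\iint\tfrac12\bigl(f(e^{y-y'})+f(e^{y'-y})\bigr)\,d\nu(y)\,d\nu'(y').
\]
We may therefore replace $g$ by the kernel $-G(y-y')-\frac16$, and $h$ by
$H(y-y')+\frac16$. The constants contribute $-\frac16(D^2+D^2-2D^2)=0$. The
transforms $\widehat\nu_\pm(\tau)=\int\cos(\tau y)\,d\nu_\pm(y)$ are real, so
Lemma~\ref{lem:kernel} gives
\begin{align*}
 \Sigma&=\frac1{2\pi}\int_\R\widehat H(\tau)
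 \Bigl(2\widehat\nu_+\widehat\nu_-
 -\cosh(\pi\tau)\bigl(\widehat\nu_+^{\,2}+\widehat\nu_-^{\,2}\bigr)\Bigr)d\tau\\
 &\le-\frac1{2\pi}\int_\R\widehat H(\tau)\bigl(\cosh(\pi\tau)-1\bigr)
 \bigl(\widehat\nu_+^{\,2}+\widehat\nu_-^{\,2}\bigr)\,d\tau .
\end{align*}

The last integrand is nonnegative, and we keep only the range $|\tau|\le2/L$.
There $\widehat H\ge h_0$ and $\widehat\nu_\pm\ge D\cos1\ge D/2$. Using
$\cosh(\pi\tau)-1\ge\pi^2\tau^2/2$, we conclude that
\[
 \Sigma\le-\frac{h_0}{2\pi}\cdot\frac{D^2}{2}\cdot\frac{8\pi^2}{3L^3}
 \le-2h_0\frac{D^2}{L^3}.
\]
Together with \eqref{eq:split} and \eqref{eq:diag}, this proves (c).
\end{proof}

\section{The exceptional set}\label{sec:codim}

We now allow the masses to vary. Let $X$ be the semialgebraic set of pairs
$(m,p)$ with $m\in\Rp^n$ and $p$ a positive point of $A_m$. A real rank
calculation handles the part of $X$ where $\mu=0$. On the rest of $X$, we
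compare a pole of $\mu$ with a pole of the coordinates.

\subsection{The inscribed locus}
\begin{lemma}\label{lem:inscribed}
The subset of $X$ defined by $\mu=0$ has dimension at most $n-1$.
\end{lemma}

\begin{proof}
Fix the support $S=\{k:\xi_k\ne0\}$, and put $s=|S|$. The equation
$\sum_km_k\xi_k=0$ gives $s\ge2$. If $S=\{k,l\}$, then
$\mu=m_l\xi_lu_{kl}^{-2}\ne0$. Hence $s\ge3$.

For $k\in S$, use $b_k=m_k\xi_k$ and $\xi_k$ as coordinates. They satisfy the
$s+1$ equations
\[
 F_0=\sum_{l\in S}b_l=0,\qquad
 F_k=\sum_{l\in S\setminus\{k\}}b_l(1-\xi_k\xi_l)^{-2/3}=0\quad(k\in S).
\]
We claim that their differentials are independent. Since $b_k\ne0$, any relation
among them can be written
$\beta_0\,dF_0+\sum_{k\in S}\beta_kb_k\,dF_k=0$ with real coefficients. Its
$d\xi_k$ component is
\[
 \frac23\sum_{l\in S\setminus\{k\}}(\beta_k+\beta_l)\,b_kb_l\,\xi_l\,u_{kl}^{-5}=0 .
\]
Multiply by $\beta_k\xi_k$ and sum over $k$. This gives
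\[
 \sum_{k<l,\ k,l\in S}m_km_l\,\xi_k^2\xi_l^2\,u_{kl}^{-5}\,(\beta_k+\beta_l)^2=0 .
\]
So $\beta_k+\beta_l=0$ for every pair in $S$. As $s\ge3$, all the $\beta_k$
vanish, and then $\beta_0=0$. This proves the claim.

The equations thus define a manifold of dimension $2s-(s+1)=s-1$. The $n-s$
masses outside $S$ add $n-s$ dimensions, for a total of $n-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:codim}}
Let $E$ be the set of masses for which $A_m$ has infinitely many positive
points. It is semialgebraic, and by Lemma~\ref{lem:dz} it suffices to prove
$\dim E\le n-2$.

Suppose that $\dim E\ge n-1$. By cylindrical decomposition and Nash
stratification \cite[Chaps.~2 and~9]{BCR}, there are a connected Nash
hypersurface $\mathcal H\subset E$ and a Nash embedding
$\mathcal H\times(0,1)\to X$ over $\mathcal H$. Its image $Y$ has dimension $n$.
By Lemma~\ref{lem:inscribed}, we may shrink $\mathcal H$ and the interval so
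that $\mu\ne0$ on $Y$. Shrinking $\mathcal H$ again, we arrange that each
$\rho\in\mathcal R_n$ vanishes either identically or nowhere on $\mathcal H$.

Fix $m\in\mathcal H$, and let $N\in\R^n\setminus\{0\}$ be normal to $\mathcal H$
at $m$. The fibre of $Y$ over $m$ is a Nash arc, and its Zariski closure is an
admissible curve $\Gamma$. By \eqref{eq:dU}, $U$ is constant on the fibres of
$Y$, so it is a function on $\mathcal H$. The same formula shows that
$\sum_k\phi_kv_k$ is the derivative of this function along any
$v\in T_m\mathcal H$. That derivative does not depend on the point of the fibre.
Hence $\phi=(\phi_1,\dots,\phi_n)$ varies only in the direction $N$ along the
arc. The resulting linear identities extend to $\overline\Gamma$:
\begin{equation}\label{eq:theta}
 \phi_k=\phi_k^0+N_k\,\theta\qquad(k=1,\dots,n),
\end{equation}
with constants $\phi_k^0$ and one meromorphic function $\theta$.

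By Lemma~\ref{lem:haspole}, $\mu$ has a pole. At that point \eqref{eq:phi} gives
$\phi_k/\mu\to a_k/3$, and no $a_k$ vanishes by Theorem~\ref{thm:local}(b).
Therefore \eqref{eq:theta} shows that \emph{no entry of $N$ vanishes}.

Next choose a pole $P$ of the coordinates, as given by
Proposition~\ref{prop:red}, and let $\alpha$ be their largest pole order at $P$.
By Lemma~\ref{lem:eis}(i), some $\phi_j$ has order greater than $-2\alpha/3$.
Since $N_j\ne0$, the same bound holds for $\theta$, and hence for every
$\phi_k$. Lemma~\ref{lem:eis}(ii) now gives $\rho(m)=0$ for some
$\rho\in\mathcal R_n$.

By our choice of $\mathcal H$, this function vanishes on all of $\mathcal H$.
Its gradient at $m$ is therefore a complex multiple of $N$. But this gradient is
nonzero and has a zero entry, while $N$ has no zero entry. This contradiction
proves $\dim E\le n-2$. \qed

\begin{thebibliography}{Mou10}

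\bibitem[AK12]{AK}
A. Albouy, V. Kaloshin,
Finiteness of central configurations of five bodies in the plane.
Ann. of Math. (2) 176 (2012), no.~1, pp.~535--588.

\bibitem[BCR98]{BCR}
J. Bochnak, M. Coste, M.-F. Roy,
Real Algebraic Geometry.
Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, 1998.

\bibitem[CC24]{CC1}
K.-M. Chang, K.-C. Chen,
Toward finiteness of central configurations for the planar six-body problem by
symbolic computations. (I) Determine diagrams and orders.
J. Symbolic Comput. 123 (2024), Article~102277.

\bibitem[CC25]{CC2}
K.-M. Chang, K.-C. Chen,
Toward finiteness of central configurations for the planar six-body problem by
symbolic computations. (II) Determine mass relations.
SIAM J. Appl. Dyn. Syst. 24 (2025), no.~3, pp.~2369--2404.

\bibitem[CT26a]{CT}
Z. Chen, Z. Tong,
Finiteness of planar central configurations of five bodies for all positive
masses: On Smale's sixth problem.
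Preprint, 2026. arXiv:2610.16107.

\bibitem[CT26b]{CT6}
Z. Chen, Z. Tong,
Generic finiteness of planar six-body central configurations: Part~I,
exceptional-mass first limits.
Preprint, 2026. arXiv:2610.23329.

\bibitem[Dia26]{Dias}
T. Dias,
The Veronese geometry of Dziobek configurations and generic finiteness for
homogeneous potentials.
Preprint, 2026. arXiv:2601.07962.

\bibitem[Dzi00]{Dziobek}
O. Dziobek,
\"Uber einen merkw\"urdigen Fall des Vielk\"orperproblems.
Astron. Nachr. 152 (1900), pp.~33--46.

\bibitem[HJ11]{HJ}
M. Hampton, A. N. Jensen,
Finiteness of spatial central configurations in the five-body problem.
Celestial Mech. Dynam. Astronom. 109 (2011), pp.~321--332.

\bibitem[HM06]{HM}
M. Hampton, R. Moeckel,
Finiteness of relative equilibria of the four-body problem.
Invent. Math. 163 (2006), pp.~289--312.

\bibitem[LL26a]{LLplanar}
K. Liu, Y. Liu,
Finiteness of planar central configurations of five bodies with positive masses.
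Preprint, 2026. arXiv:2610.28168.

\bibitem[LL26b]{LL}
K. Liu, Y. Liu,
Finiteness of Dziobek central configurations in the Newtonian five-body problem.
Preprint, 2026. arXiv:2610.32751.

\bibitem[Moe01]{Moe01}
R. Moeckel,
Generic finiteness for Dziobek configurations.
Trans. Amer. Math. Soc. 353 (2001), no.~11, pp.~4673--4686.

\bibitem[Moe15]{Moe15}
R. Moeckel,
Central configurations.
In: J. Llibre, R. Moeckel, C. Sim\'o, Central Configurations, Periodic Orbits,
and Hamiltonian Systems, Birkh\"auser, 2015, pp.~105--167.

\bibitem[Mou10]{Moulton}
F. R. Moulton,
The straight line solutions of the problem of $n$ bodies.
Ann. of Math. (2) 12 (1910), pp.~1--17.

\bibitem[Rob99]{Roberts}
G. E. Roberts,
A continuum of relative equilibria in the five-body problem.
Phys. D 127 (1999), pp.~141--145.

\bibitem[Sma98]{Smale}
S. Smale,
Mathematical problems for the next century.
Math. Intelligencer 20 (1998), no.~2, pp.~7--15.

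\bibitem[Tom26]{Tomar}
T. S. Tomar,
Smale's sixth problem for five bodies in the plane, with a proof formalized in
Lean.
Preprint, 2026. arXiv:2610.13100.

\bibitem[Win41]{Wintner}
A. Wintner,
The Analytical Foundations of Celestial Mechanics.
Princeton Math. Ser., vol.~5, Princeton University Press, 1941.

\end{thebibliography}
\end{document}
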